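# Gauss images and deformations of large spherical complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two finite piecewise spherical CAT(1) complexes can be deformed into each other through complexes of the same kind if and only if they are PL homeomorphic. In particular, in every dimension, each such metric on the standard PL sphere can be deformed to the round metric and to the Gauss image of a hyperbolic polytope. Thus the connectedness that follows from the Rivin–Hodgson theorem persists in higher dimensions, although the theorem itself does not.

The proof replaces the cone over a complex by the spacelike graph of a convex function. For the functions that we use, this preserves the CAT(0) property. By letting graphs of Voronoi functions become lightlike, we deform every CAT(1) complex to one whose edges all have length $\pi/2$.

## 1. Introduction

### 1.1. The theorems of Rivin–Hodgson and Charney–Davis

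Let $P$ be a compact convex polytope in $\mathbb H^n$. The outward unit normals to its supporting hyperplanes form the *Gauss image* of $P$. This is an $(n-1)$-sphere glued from convex spherical polytopes, one for each vertex of $P$. For $n=3$ the resulting metrics are characterized in [RH].

**Theorem 1.1** (Rivin–Hodgson). *A spherical cone metric on $\mathbb S^2$ is the Gauss image of a compact convex polyhedron in $\mathbb H^3$ if and only if all cone angles and all lengths of closed geodesics exceed $2\pi$. The polyhedron is unique up to isometry.*

Fillastre and Izmestiev [FI] proved the analog for the torus, with hyperbolic cusps in place of polyhedra. There, only contractible closed geodesics are constrained.

A *spherical complex* is a simplicial complex glued from simplices of the unit sphere. It is finite unless stated otherwise, and is called *large* if it is CAT(1). For a closed surface, largeness means that cone angles and lengths of closed geodesics are at least $2\pi$. Large complexes are exactly the links that occur in nonpositively curved polyhedral spaces. One half of Theorem 1.1 extends to all dimensions [CD2].

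**Theorem 1.2** (Charney–Davis). *The Gauss image of a compact convex polytope in $\mathbb H^n$ is large.*

The other half fails for $n=4$. The spherical join of two circles longer than $2\pi$ is a large 3-sphere whose singular locus consists of two disjoint circles. The singular locus of a Gauss image is a graph with vertices of degree at least four.

However, one consequence of Theorem 1.1 makes sense in every dimension. When a polyhedron shrinks to a point, its Gauss image tends to the round metric and stays large on the way. This leads to the following question, in the spirit of the discussions of large spheres in [CD2] and [DM].

*Can every large metric on a PL sphere be deformed, through large metrics, to the round one?*

We know of no earlier answer for spheres of dimension three or more. There is no polytope to shrink. Rescaling leaves the class of spherical complexes, and interpolating edge lengths can create short closed geodesics, in the complex or in any of its links.

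### 1.2. Analogy with ideal polytopes

A polytope can also be expanded. In the Klein model, take a Euclidean polytope $P$ inscribed in the unit sphere, and consider $\sqrt t\,P$ for $0\le t<1$. The cone over its Gauss image is the graph, in Minkowski space, of the support function of $\sqrt t\,P$. As $t\to1$ the vertices become ideal, and their Gauss images become hemispheres. A hemisphere is a cone with generators of length $\pi/2$ over its boundary. So in the limit, all the geometry other than right angles lies in a subcomplex of smaller dimension.

We carry out this construction with an arbitrary CAT(0) cone in place of Euclidean space, and then repeat it on the subcomplex.

### 1.3. Results of the present paper

A *deformation* of a large complex is a finite sequence of steps of two kinds:

1. passing to a geodesic subdivision, or back;
2. changing the edge lengths of a fixed triangulation along a continuous path, so that all simplices stay nondegenerate and the complex stays large.

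**Theorem A.** *Two large complexes can be deformed into each other if and only if they are PL homeomorphic.*

Every compact polyhedron carries a large metric. Thus deformation classes of large complexes correspond bijectively to PL types of compact polyhedra.

**Corollary 1.3.** *In every dimension $n$, each large complex that is PL homeomorphic to $\mathbb S^n$ can be deformed to the round sphere, and to the Gauss image of any compact convex polytope in $\mathbb H^{n+1}$. Among large complexes that are merely homeomorphic to $\mathbb S^n$:*

1. *for $n\le3$ there is exactly one deformation class;*
2. *for $n=4$ there is exactly one if and only if the smooth Poincaré conjecture holds;*
3. *for $n\ge5$ there are infinitely many, and exactly one consists of PL manifolds.*

A spherical complex is *all-right* if all its edges have length $\pi/2$. A simplicial complex is *flag* if every set of pairwise adjacent vertices spans a simplex. Theorem A rests on the following normal form.

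**Theorem B.** *Every large complex of dimension $n$ can be deformed to an all-right flag complex by $n$ subdivisions and $n$ paths of edge lengths.*

In other words, every CAT(0) polyhedral cone can be deformed, through CAT(0) cones, to a union of orthants.

The argument also covers the situation of [FI], where only contractible geodesics are constrained.

**Theorem C.** *Let $\widetilde L\to L$ be a covering of a spherical complex such that $\widetilde L$ is CAT(1). Then $L$ can be deformed to a large complex, through spherical complexes for which this covering remains CAT(1). Consequently, Theorem A also holds for the class of connected complexes with CAT(1) universal cover.*

### 1.4. Related results

That all-right flag complexes are large is Gromov's lemma [Gr1]; see also [Ber]. Moussong [Mou] extended it to edge lengths at least $\pi/2$. On a fixed flag triangulation, metrics with such edge lengths are easily joined to the all-right one. Theorem B assumes nothing about the triangulation or the edge lengths.

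Charney, Davis and Moussong [CDM] used Theorem 1.2 to show that convex spacelike polyhedral hypersurfaces in Minkowski space are nonpositively curved. Our Proposition 4.4 is a version of this over a singular base. For lower curvature bounds, graphs of concave functions are used to deform polyhedral spaces in [LV].

We borrow several tools. Following closed geodesics along a family of locally CAT(1) metrics is a technique from [CD1] and [Bow]. Wirtinger inequalities in CAT(0) spaces are due to Gromov [Gr2]. The nets of Section 3 adapt the idea of protecting lower-dimensional faces, familiar from conforming Delaunay triangulations [MMG]. The last step of the proof uses the following theorem [LN, Theorem 1.2 and Proposition 3.1].

**Theorem 1.4** (Lutz–Nevo). *Two PL homeomorphic finite flag complexes are connected by a sequence of flag complexes, each obtained from the previous one by an edge subdivision or its inverse. The barycentric subdivision of any finite complex can be reached by edge subdivisions.*

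### 1.5. Plan of the paper

Section 2 recalls criteria for largeness and defines graphs. Section 3 constructs Voronoi functions. Section 4 shows that their graphs are CAT(0); its main point is the estimate in Lemma 4.3. The theorems are proved in Section 5, and Section 6 describes what remains open. Appendix A contains the construction of the nets.

## 2. Definitions and preliminaries

### 2.1. Spherical complexes and their cones

A spherical complex $L$ is given by a simplicial complex and edge lengths $\ell_{vw}\in(0,\pi)$ such that the matrix $(\cos\ell_{vw})$ of every simplex is positive definite. This matrix defines a scalar product on the vector space $\operatorname{span}\sigma$ with basis the vertices of $\sigma$. The nonnegative combinations of vertices form simplicial cones, which are glued into the Euclidean cone $X=C(L)$. We identify $L$ with the set of unit vectors of $X$.

The *carrier* of a point $x\ne0$ is the smallest simplex $\sigma$ whose cone contains $x$. A neighborhood of $x$ in $X$ is isometric to a neighborhood of $(x,0)$ in
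$$\operatorname{span}\sigma\times C(\operatorname{Lk}\sigma).\tag{1}$$

Geodesics in $X$ are polygonal. If $X$ is CAT(0), then straight segments in its simplicial cones are geodesics. In this case we extend the scalar product by
$$2\langle x,z\rangle=|x|^2+|z|^2-d(x,z)^2 .$$
For a unit vector $z$, the function $-\langle\,\cdot\,,z\rangle$ is the Busemann function of the ray through $z$. It is convex, positively homogeneous and 1-Lipschitz.

For the sake of Theorem C, in Sections 2, 3.1 and 4 we allow $L$ to be an infinite covering of a finite complex. Subdivisions and piecewise linear functions are then understood to be lifted from the base.

### 2.2. Criteria for largeness

By a closed geodesic we mean a closed, locally minimizing curve. The following facts are standard for complexes with finitely many shapes of simplices.

**Lemma 2.1.**

1. *$L$ is large if and only if $X$ is CAT(0)* [BH, II.3.14].
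2. *If $X\setminus\{0\}$ is locally CAT(0) and $L$ is not large, then $L$ has a closed geodesic shorter than $2\pi$* [BH, II.5.2, II.5.4].
3. *A complete geodesic metric that is a pointwise limit of CAT(0) metrics is CAT(0)* [BH, II.1.11]. *In particular, largeness is preserved under limits of edge lengths, as long as the simplices do not degenerate.*
4. *A flag complex with all edges of length at least $\pi/2$ is large. A large all-right complex is flag* [Gr1, Mou; Dav, Appendix I].

### 2.3. Graphs

A function $\varphi\colon X\to\mathbb R$ is *PL* if it is linear on the cone over each simplex of some geodesic subdivision of $L$. Its *slope* is the largest norm of these linear functions.

**Definition 2.2.** Let $\varphi$ be PL with slope less than 1. The *graph* $X^\varphi$ is the set $X$ equipped, on each cone where $\varphi$ is linear, with the positive definite product
$$\langle a,b\rangle-\varphi(a)\varphi(b).$$
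It is the cone over a spherical complex, which we denote by $L^\varphi$.

Thus $X^\varphi$ is the graph of $\varphi$ in the Lorentzian product of $X$ with a time axis.

**Lemma 2.3.** *Let $\psi=\max_i\langle\,\cdot\,,p_i\rangle$ for finitely many $p_i\in\mathbb R^k$ with $|p_i|<1$. Then $(\mathbb R^k)^\psi$ is CAT(0).*

*Proof.* Regard the convex hull $P$ of the $p_i$ as a polytope in the Klein model. The vectors $(u,\psi(u))\in\mathbb R^{k,1}$ are the outward normals to its supporting hyperplanes. If $\dim P=k$, apply Theorem 1.2. Otherwise, the cone of normals is the orthogonal product of a Euclidean space with the cone of normals of $P$ in its hyperbolic span, and we apply Theorem 1.2 there. ∎

## 3. Voronoi functions

### 3.1. Adapted functions

**Definition 3.1.** A PL function $\varphi\ge0$ on $X$ is *adapted* if the following holds at every point $x$ with $\varphi(x)>0$. If $\sigma$ is the carrier of $x$, there are finitely many $p_i\in\operatorname{span}\sigma$ such that
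$$\varphi(z)=\max_i\langle z,p_i\rangle\quad\text{for all } z \text{ near } x .$$

In the splitting (1), such a function depends only on the Euclidean factor. The maximum of two adapted functions is adapted.

**Lemma 3.2.** *If $X$ is CAT(0), every adapted function is convex.*

*Proof.* The restriction to a geodesic is piecewise linear. Near a point where it is positive, it is a maximum of affine functions, by (1). At a zero it has a local minimum. So it is convex near every point. ∎

### 3.2. Conforming nets

**Definition 3.3.** A finite subset $N$ of a spherical complex $Y$ is a *conforming net* if the following holds for every simplex $\sigma$, every face $\tau\subseteq\sigma$ and every $x\in\tau$. The maximum of $\langle x,p\rangle$ over $p\in N\cap\sigma$ is positive and is attained only at points of $\tau$.

**Lemma 3.4.** *Every finite spherical complex has a conforming net.*

The proof is given in Appendix A.

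Call a set $R$ of vertices of $L$ *right* if every edge with an endpoint in $R$ has length $\pi/2$. Let $Y$ be the subcomplex formed by the simplices with no vertex in $R$. Every simplex of $L$ is an orthogonal join $\rho*\sigma$, where $\rho$ has its vertices in $R$ and $\sigma\subset Y$. Either factor may be empty.

Choose a conforming net $N$ in $Y$. On the cone over $\rho*\sigma$, define the *Voronoi function* by
$$\varphi(x)=\max_{p\in N\cap\sigma}\langle x,p\rangle,\tag{2}$$
and put $\varphi=0$ there if $\sigma$ is empty.

**Lemma 3.5.** *The Voronoi function is well defined, adapted, and of slope at most 1. If $R$ is empty, it is positive away from the apex.*

*Proof.* The right side of (2) depends only on the $\sigma$-component of $x$. It vanishes if this component is zero, and is positive otherwise. Suppose the component is nonzero and has carrier $\tau\subseteq\sigma$. Then the maximum is attained only on $N\cap\tau$. By continuity, the same is true near $x$. Hence the definitions agree on common faces, and Definition 3.1 holds with $\{p_i\}=N\cap\tau$. The points of $N$ are unit vectors, so the slope is at most 1. ∎

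### 3.3. The Voronoi subdivision

For a simplex $\sigma\subset Y$ and $p\in N\cap\sigma$, consider the convex spherical polytope
$$V(\sigma,p)=\{x\in\sigma : \varphi(x)=\langle x,p\rangle\}.$$
Its intersection with a face $\tau$ of $\sigma$ is $V(\tau,p)$ if $p\in\tau$, and is empty otherwise. So these polytopes and their faces subdivide $Y$.

Let $B\subset Y$ be the set where the maximum in (2) is attained at two or more points of $N$. It is a subcomplex of this subdivision. It is disjoint from $N$, and $\dim B<\dim Y$.

**Lemma 3.6.** *There is a geodesic subdivision $T'$ of $L$, with vertices in $R\cup N\cup B$, that has the following property. Each simplex with a vertex outside $R$ is a face of a simplex $\rho*p*\beta$, where $\rho$ has its vertices in $R$, $p\in N$ and $\beta\subset B$, and on which $\varphi=\langle\,\cdot\,,p\rangle$. Here $\rho$ and $\beta$ may be empty.*

*Proof.* Follow a great circle from $p$ until it leaves $V(\sigma,p)$. It cannot leave through a facet of $\sigma$, because that facet would not contain $p$ and hence would not meet $V(\sigma,p)$. So it leaves at a point of $B$. Before that point, $p$ is the unique maximizer in (2).

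Therefore $V(\sigma,p)$ is the cone with apex $p$ over $V(\sigma,p)\cap B$. Triangulate $B$ and take these cones to get a triangulation of $Y$. Then take joins with the simplices $\rho$. ∎

## 4. Convex graphs over CAT(0) cones

Throughout this section, $X=C(L)$ is CAT(0). The symbols $|\cdot|$, $d$ and $\langle\cdot,\cdot\rangle$ refer to $X$, not to a graph over it.

### 4.1. Convex functions on a graph

**Lemma 4.1.** *Let $\varphi$ be convex and PL, of slope at most $\lambda<1$. Let $v,w$ be unit vectors of $X^\varphi$ at distance 2 in $X^\varphi$. Then $\varphi(v)+\varphi(w)\ge0$. Moreover, every convex, positively homogeneous, 1-Lipschitz function $f$ on $X$ satisfies*
$$f(v)+f(w)\ge-2\lambda\,(\varphi(v)+\varphi(w)).$$

*Proof.* Let $z$ be the midpoint of the geodesic from $v$ to $w$ in $X$. Put
$$D=\frac{d(v,w)}2,\qquad s=\frac{\varphi(v)+\varphi(w)}2,\qquad a=\frac{\varphi(v)-\varphi(w)}2,\qquad b=s-\varphi(z).$$
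By convexity, $b\ge0$. The triangle $0vw$ in the cone $X$ is flat, possibly degenerate. Since $|v|^2=1+\varphi(v)^2$, and similarly for $w$, we get
$$|z|^2=1+s^2+a^2-D^2.\tag{3}$$

Now measure the two halves of the geodesic in $X^\varphi$. Their lengths are integrals of $\sqrt{1-(\varphi')^2}$. Along them, $\varphi$ changes by $a+b$ and $a-b$ up to sign. Jensen's inequality gives
$$2\le\sqrt{D^2-(a+b)^2}+\sqrt{D^2-(a-b)^2}\le2\sqrt{D^2-a^2-b^2}.$$
Together with (3), this yields $|z|^2\le s^2-b^2$, that is,
$$|z|^2+\varphi(z)^2\le2s\,\varphi(z).\tag{4}$$

We claim that $s\ge0$ and $|z|\le2\lambda s$. If $z=0$, then $s=b\ge0$ and the claim holds. Let $z\neq0$. If $\varphi(z)\le0$, then $s\varphi(z)\le\varphi(z)^2$. So (4) gives $|z|\le|\varphi(z)|$, which contradicts $\lambda<1$. Hence $s\ge\varphi(z)>0$, and (4) gives $|z|^2\le2s\lambda|z|$. This proves the claim.

Finally, $f(v)+f(w)\ge2f(z)\ge-2|z|\ge-4\lambda s$. ∎

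**Corollary 4.2.** *With $\varphi$ and $f$ as in Lemma 4.1, the functions $\varphi$ and $f+2\lambda\varphi$ are convex along every geodesic of $X^\varphi$.*

*Proof.* Such a geodesic consists of straight segments. Each is also a geodesic of $X$, so both functions are convex on it.

Let $x$ be a break point. The tangent cone of $X^\varphi$ at $x$ is the graph of $d_x\varphi$ over the CAT(0) cone $T_xX$. The two directions of the geodesic at $x$ are unit vectors of this graph at distance 2. Apply Lemma 4.1 to the directional derivatives $d_x\varphi$ and $d_xf$. It shows that the derivative of each of our two functions does not decrease at $x$. ∎

### 4.2. Closed geodesics

**Lemma 4.3.** *Let $\varphi$ be convex and PL, of slope at most $\lambda\le1/2$. Suppose that $\varphi(x)\ge m|x|$ for all $x$, where $m\ge5\lambda^3>0$. Then $L^\varphi$ has no closed geodesic shorter than $2\pi$.*

*Proof.* Let $\gamma\colon\mathbb R/\ell\mathbb Z\to L^\varphi$ be a closed geodesic of unit speed with $\ell<2\pi$. View it as a curve in $X$, and put $y=\varphi\circ\gamma$. Then
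$$|\gamma|^2=1+y^2,\qquad|\gamma'|^2=1+(y')^2,\qquad m\le y\le\tfrac2{\sqrt3}\lambda.\tag{5}$$
We write $\mathbb E$ for the average over $\mathbb R/\ell\mathbb Z$.

Let $F$ be positively homogeneous and convex along geodesics of $X^\varphi$, and put $u=F\circ\gamma$. For small $h$, the midpoint of $\gamma(t-h)$ and $\gamma(t+h)$ in $X^\varphi$ is $(\cos h)\gamma(t)$. Hence $u(t-h)+u(t+h)\ge2u(t)\cos h$. This means that $u''+u$ is a nonnegative measure, and in particular
$$\mathbb Eu\ge0.\tag{6}$$

By Corollary 4.2 this applies to $F=\varphi$. Integrate $y\ge m$ against the measure $y''+y$. We obtain
$$\mathbb E(y')^2\le\mathbb Ey^2-m\,\mathbb Ey.\tag{7}$$

Let $c\in X$ be the barycenter of $\gamma$, that is, the minimizer of $\mathbb E\,d(\gamma,\cdot)^2$. Varying $c$ along its ray gives $\mathbb E\langle\gamma,c\rangle=|c|^2$. Hence
$$\mathbb E\,d(\gamma,c)^2=1+\mathbb Ey^2-|c|^2.\tag{8}$$
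If $c\ne0$, apply Corollary 4.2 and (6) to $F=-\langle\,\cdot\,,c/|c|\rangle+2\lambda\varphi$. Whether or not $c=0$, we get
$$|c|\le2\lambda\,\mathbb Ey.\tag{9}$$

Next we use Wirtinger's inequality. The variance inequality [Stu, Proposition 4.4] says that
$$\mathbb E\,d(\gamma,z)^2\ge\mathbb E\,d(\gamma,c)^2+d(c,z)^2\quad\text{for all }z\in X.$$
Averaging over $z=\gamma(t)$ shows that $2\,\mathbb E\,d(\gamma,c)^2$ is at most the average of $d(\gamma(s),\gamma(t))^2$ over all $s,t$. By Reshetnyak's majorization theorem [Res], there is a closed plane curve with the same speed as $\gamma$ whose chords are at least as long. The classical Wirtinger inequality for that curve gives
$$\mathbb E\,d(\gamma,c)^2\le\Big(\frac\ell{2\pi}\Big)^2\mathbb E|\gamma'|^2<1+\mathbb E(y')^2.\tag{10}$$

Combining (7)–(10), we find
$$m\,\mathbb Ey<|c|^2\le4\lambda^2(\mathbb Ey)^2 .$$
By (5), it follows that $m<\frac8{\sqrt3}\lambda^3<5\lambda^3$. This is a contradiction. ∎

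The two sides of the hypothesis $m\ge5\lambda^3$ scale differently. So the lemma applies to all sufficiently small positive multiples of any convex PL function that is positive away from the apex.

### 4.3. Largeness of graphs

**Proposition 4.4.** *Let $L$ be large, and let $\varphi$ be adapted with slope less than 1. Then $L^\varphi$ is large.*

*Proof.* **Case 1.** *The function $\varphi$ is positive away from the apex.*

For $t\in[0,1]$, let $X_t=X^{\sqrt t\varphi}$ be the cone over $L_t$. Let $x\neq0$ have carrier $\sigma$, and write $\varphi=\max_i\langle\,\cdot\,,p_i\rangle$ near $x$. After discarding redundant vectors, all $|p_i|<1$. By (1), near $x$ the space $X_t$ is the product of a graph as in Lemma 2.3 with the CAT(0) cone $C(\operatorname{Lk}\sigma)$. So $X_t\setminus\{0\}$ is locally CAT(0) for every $t$.

The set of $t$ for which $L_t$ is large contains 0, and it is closed by Lemma 2.1(3). Suppose it contains some $t<1$. By Lemma 3.2 and Corollary 4.2, the function $\varphi$ is convex on the CAT(0) cone $X_t$. Moreover,
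$$X_{t+\varepsilon}=(X_t)^{\sqrt\varepsilon\varphi}.$$
For all small $\varepsilon>0$, Lemma 4.3 applies to $\sqrt\varepsilon\varphi$ on $X_t$. So $L_{t+\varepsilon}$ has no closed geodesic shorter than $2\pi$, and it is large by Lemma 2.1(2). It follows that $L_t$ is large for all $t\in[0,1]$.

**Case 2.** *The general case.*

By Lemmas 3.4 and 3.5, there is an adapted function $\psi$ of slope at most 1 that is positive away from the apex. For $0<\delta<1$, put $\varphi_\delta=\max(\varphi,\delta\psi)$. By Case 1, the metric $d_\delta$ of $X^{\varphi_\delta}$ is CAT(0). Let $d_0$ be the metric of $X^\varphi$. By Lemma 2.1(3), it suffices to show that $d_\delta\to d_0$ pointwise.

On each cone of a common subdivision, the quadratic form of $X^{\varphi_\delta}$ either equals that of $X^\varphi$ or is at least $(1-\delta^2)|\cdot|^2$. Hence $d_\delta\ge\sqrt{1-\delta^2}\,d_0$.

Conversely, take a straight segment on which $\varphi$ and $\psi$ are linear. Either $\varphi$ vanishes on it, or $\varphi_\delta=\varphi$ on it outside end pieces whose lengths tend to zero. In both cases its $d_\delta$-length tends to its $d_0$-length. Since $d_0$-geodesics consist of finitely many such segments, $\limsup d_\delta\le d_0$. ∎

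## 5. Proof of the main theorem

### 5.1. Proof of Theorem B

**Proposition 5.1.** *Let $L$ be large, let $R$ be a right set of vertices, and let $Y$ be the subcomplex spanned by the other vertices. Suppose that $\dim Y\ge1$. Then one subdivision and one path deform $L$ to a large complex with a right set $R'$ whose complementary subcomplex has dimension less than $\dim Y$.*

*Proof.* Choose a conforming net $N$ in $Y$. Let $\varphi$ be the Voronoi function (2), and let $T'$ be the subdivision from Lemma 3.6. For $0\le t<1$, the function $\sqrt t\varphi$ is adapted and has slope less than 1. So $L_t=L^{\sqrt t\varphi}$ is large, by Proposition 4.4. Its edge lengths on $T'$ are given by
$$\cos\ell_t(a,b)=\frac{\langle a,b\rangle-t\varphi(a)\varphi(b)}{\sqrt{(1-t\varphi(a)^2)(1-t\varphi(b)^2)}}.$$
We compute their limits as $t\to1$ on a simplex $\rho*p*\beta$, where $\varphi=\langle\,\cdot\,,p\rangle$.

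* If $a$ is a vertex of $\rho$, then $\varphi(a)=0$ and $\langle a,b\rangle=0$. So $\ell_t(a,b)=\pi/2$ for all $t$.
* If $b$ is a vertex of $\beta$, then $\varphi(b)<1$, and
$$\cos\ell_t(p,b)=\frac{\sqrt{1-t}\;\varphi(b)}{\sqrt{1-t\varphi(b)^2}}\longrightarrow0 .$$
* On $\beta$, the numerators tend to the Gram matrix of the projections of its vertices to $p^\perp$. This matrix is positive definite, because $p$ and the vertices of $\beta$ are linearly independent.

Thus the matrix $(\cos\ell_t)$ of every simplex of $T'$ has a positive definite limit. The path of edge lengths therefore extends continuously to $t=1$, and $L_1$ is large by Lemma 2.1(3).

In $L_1$ the set $R'=R\cup N$ is right. The remaining vertices span the triangulation of $B$, and $\dim B<\dim Y$. ∎

Start with $R=\varnothing$ and apply Proposition 5.1 at most $n$ times. At the end $Y$ has no edges, so the complex is all-right. It is flag by Lemma 2.1(4). Theorem B is proved. ∎

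### 5.2. Proofs of Theorems A and C

**Lemma 5.2.** *Let $T$ be a finite flag complex, and let $T_e$ be obtained by subdividing an edge $e$. Then the all-right metrics on $T$ and $T_e$ are connected by a deformation.*

*Proof.* Let $v$ be the new vertex on $e=ab$. For $s\in[\pi/4,\pi/2]$, give the edges $av$ and $vb$ length $s$, and give all other edges of $T_e$ length $\pi/2$. No simplex contains both $a$ and $b$, so all simplices are nondegenerate.

For $s<\pi/2$, this is a geodesic subdivision of the metric on $T$ in which $e$ has length $2s$ and the other edges have length $\pi/2$. That metric is large by Lemma 2.1(4), and for $s=\pi/4$ it is all-right. For $s=\pi/2$ we get the all-right metric on $T_e$, which is large by Lemma 2.1(3). ∎

*Proof of Theorem A.* Deformations preserve the PL type. Conversely, let two large complexes be PL homeomorphic. By Theorem B, they can be deformed to all-right flag complexes, and these are again PL homeomorphic. Theorem 1.4 and Lemma 5.2 connect them. ∎

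*Proof of Theorem C.* Repeat the proof of Theorem B, choosing the nets in $L$ and applying Proposition 4.4 and Lemma 2.1 to $\widetilde L$. This deforms $L$ to an all-right complex whose covering is flag.

The proof of Lemma 5.2 also applies on the covering, with all lifts of $e$ stretched at once. By the second part of Theorem 1.4, we can thus reach the all-right barycentric subdivision. It is flag, and hence large. The last assertion follows from Theorem A, because coverings of large complexes are CAT(1). ∎

### 5.3. Proof of Corollary 1.3

The round sphere is the all-right boundary of a cross-polytope. Gauss images are large PL spheres, by Theorem 1.2. So the first assertion follows from Theorem A.

For the rest, note that every triangulation has a large all-right barycentric subdivision. Hence it remains to count PL types of triangulations of $\mathbb S^n$, which is classical.

* For $n\le3$ there is one PL type, by the theorems of Radó and Moise.
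* For $n=4$, every triangulation is a PL manifold, by Perelman's theorem. PL and smooth structures correspond bijectively in this dimension.
* For $n\ge5$, a PL manifold homeomorphic to $\mathbb S^n$ is standard, by the PL Poincaré theorem. By the Cannon–Edwards theorem [Can], the $(n-3)$-fold suspension of any homology 3-sphere $H$ is homeomorphic to $\mathbb S^n$. Its PL type determines $\pi_1(H)$, through the link of its PL singular set, and infinitely many such groups occur. ∎

## 6. Concluding remarks

### 6.1. Where the difficulty lies

Theorem B uses a number of stages bounded by the dimension, so the global difficulty of joining two large metrics lies in PL topology. For example, combine Theorem A with Novikov's theorem on the unrecognizability of spheres. It follows that for $n\ge5$, no algorithm decides whether an all-right flag $n$-manifold can be deformed to the round sphere.

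### 6.2. What is not proved here

We determine only the deformation classes, and not the higher homotopy groups of spaces of large metrics. The combinatorics of the Voronoi subdivision changes in families, and our argument does not control this. We also work with the closed CAT(1) condition, and we do not claim that the strict inequalities of Theorem 1.1 can be maintained along a deformation.

Finally, the volume of an even-dimensional hyperbolic polytope is given, up to a constant, by a Gauss–Bonnet expression in its Gauss image. Charney and Davis [CD3] conjecture that this expression has the same weak sign for every large odd-dimensional sphere. Theorem B does not reduce that conjecture to flag complexes, because we do not show that the expression moves in the required direction along our paths.

## Appendix A. Existence of conforming nets

Let $\sigma$ be a spherical simplex. For $z\in\operatorname{span}\sigma$, let $z_v$ be its coordinates with respect to the vertices. For a face $\eta$, let $h_\eta(z)$ be the distance from $z$ to $\operatorname{span}\eta$. There is a constant $C=C(\sigma)$ such that for all faces $\eta$, including the empty one,
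$$C^{-1}\sum_{v\notin\eta}|z_v|\le h_\eta(z)\le C\sum_{v\notin\eta}|z_v|.\tag{11}$$

Call a sequence $\delta=(\delta_0,\delta_1,\dots)$ of positive numbers *$\varepsilon$-decreasing* if $\delta_j\le\varepsilon\delta_{j-1}$ for all $j\ge0$, where $\delta_{-1}=1$. Let $A_\delta(\sigma)$ be the set of $x\in\sigma$ such that
$$h_\eta(x)\ge\delta_{\dim\eta}\quad\text{for every nonempty proper face }\eta\text{ of the carrier of }x.$$
This set meets every open face in a compact set, and $A_\delta(\sigma)\cap\tau=A_\delta(\tau)$ for every face $\tau$.

**Lemma A.1.** *For every spherical simplex $\sigma$ there is $\varepsilon>0$ with the following property. If $\delta$ is $\varepsilon$-decreasing and $x$ lies in a face $\tau$, then the maximum of $\langle x,\cdot\rangle$ on $A_\delta(\sigma)$ is positive and is attained only in $\tau$.*

*Proof.* We use induction on $\dim\sigma$; the case of a point is trivial. Throughout, $\varepsilon$ is small in terms of $\sigma$.

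Let $j\ge0$ be minimal such that $h_\eta(x)\le2\delta_j$ for some $j$-dimensional face $\eta$. Such a $j$ exists, since $h_\sigma=0$. For each vertex $v$ of $\eta$, minimality gives $h_{\eta\setminus v}(x)\ge\delta_{j-1}$. So (11) yields $x_v\ge\delta_{j-1}/2C$. In particular, $\eta\subseteq\tau$.

**Claim.** *If $z\in\operatorname{span}\sigma$ and $|z-x|\le16\delta_j$, then $z_v>0$ for all $v\in\eta$. Moreover, $h_\zeta(z)\ge\delta_{\dim\zeta}$ for every nonempty face $\zeta$ that does not contain $\eta$.*

Indeed, $z_v\ge\delta_{j-1}/4C$ for $v\in\eta$. Put $i=\dim\zeta$. If $i<j$, then $h_\zeta(z)\ge2\delta_i-16\delta_j\ge\delta_i$. If $i\ge j$, we use that $\zeta$ misses a vertex of $\eta$. By (11), $h_\zeta(z)\ge\delta_{j-1}/4C^2\ge\delta_i$. This proves the claim.

Write $x=x'+x''$ with $x'\in\operatorname{span}\eta$ and $x''\perp\operatorname{span}\eta$, so that $|x''|\le2\delta_j$. The point $x'/|x'|$ lies within $4\delta_j$ of $x$. By the claim, it belongs to $A_\delta(\sigma)$. Hence the maximum is positive, and every maximizer $p$ satisfies $|p-x|\le4\delta_j$.

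Decompose $p=p'+p''$ in the same way. If $x''=0$, then $p=x\in\tau$. If $p''=0$, then $p\in\eta\subseteq\tau$. So assume that both are nonzero. By the claim, $\eta$ is a proper face of the carrier of $p$. Hence $r=|p''|$ satisfies $\delta_j\le r\le6\delta_j$.

Let $\sigma/\eta$ be the spherical simplex spanned by the projections of the remaining vertices to $(\operatorname{span}\eta)^\perp$. For $a\in\sigma/\eta$, consider the unit vector
$$p(a)=p'+ra .$$
It lies within $16\delta_j$ of $x$. By the claim, it belongs to $\sigma$, its carrier contains $\eta$, and it satisfies the inequalities for all faces that do not contain $\eta$. The inequality for $\eta$ itself is $r\ge\delta_j$. For a face $\zeta\supsetneq\eta$ we have $h_\zeta(p(a))=r\,h_{\zeta/\eta}(a)$. Therefore
$$p(a)\in A_\delta(\sigma)\iff a\in A_{\delta'}(\sigma/\eta),\qquad\text{where }\delta'_i=\delta_{i+j+1}/r .$$
The sequence $\delta'$ is again $\varepsilon$-decreasing.

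Since $\langle x,p(a)\rangle=\langle x',p'\rangle+r\langle x'',a\rangle$, the point $p''/r$ maximizes $\langle x'',\cdot\rangle$ on $A_{\delta'}(\sigma/\eta)$. We have $x''/|x''|\in\tau/\eta$. By induction, $p''/r\in\tau/\eta$, and so $p\in\tau$. ∎

*Proof of Lemma 3.4.* Choose one sequence $\delta$ for which Lemma A.1 holds in all simplices of $Y$. Let $A$ be the union of the sets $A_\delta(\sigma)$.

For $\tau\subseteq\sigma$, both $A\cap\tau$ and $(A\cap\sigma)\setminus\tau$ are compact. So there is $\kappa>0$, valid for all such pairs and all $x\in\tau$, such that the maximum of $\langle x,\cdot\rangle$ on $A\cap\tau$ exceeds by at least $\kappa$ both zero and all its values on $(A\cap\sigma)\setminus\tau$.

In the intersection of $A$ with each open simplex, choose a finite $\kappa/2$-dense subset. The union of these subsets is a conforming net. ∎

## References

[Ber] V. N. Berestovskii, *Borsuk's problem on metrization of a polyhedron*, Soviet Math. Dokl. 27 (1983).

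[BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.

[Bow] B. Bowditch, *Notes on locally CAT(1) spaces*, in: Geometric group theory (Columbus, 1992), de Gruyter, 1995.

[Can] J. W. Cannon, *Shrinking cell-like decompositions of manifolds. Codimension three*, Ann. of Math. 110 (1979).

[CD1] R. Charney, M. Davis, *Singular metrics of nonpositive curvature on branched covers of Riemannian manifolds*, Amer. J. Math. 115 (1993).

[CD2] R. Charney, M. Davis, *The polar dual of a convex polyhedral set in hyperbolic space*, Michigan Math. J. 42 (1995).

[CD3] R. Charney, M. Davis, *The Euler characteristic of a nonpositively curved, piecewise Euclidean manifold*, Pacific J. Math. 171 (1995).

[CDM] R. Charney, M. Davis, G. Moussong, *Nonpositively curved, piecewise Euclidean structures on hyperbolic manifolds*, Michigan Math. J. 44 (1997).

[Dav] M. Davis, *The geometry and topology of Coxeter groups*, Princeton University Press, 2008.

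[DM] M. Davis, G. Moussong, *Notes on nonpositively curved polyhedra*, Bolyai Soc. Math. Stud. 8 (1999).

[FI] F. Fillastre, I. Izmestiev, *Gauss images of hyperbolic cusps with convex polyhedral boundary*, Trans. Amer. Math. Soc. 363 (2011).

[Gr1] M. Gromov, *Hyperbolic groups*, in: Essays in group theory, Springer, 1987.

[Gr2] M. Gromov, *CAT($\kappa$)-spaces: construction and concentration*, Zap. Nauchn. Sem. POMI 280 (2001).

[LN] F. Lutz, E. Nevo, *Stellar theory for flag complexes*, Math. Scand. 118 (2016); arXiv:1302.5197.

[LV] N. Lebedeva, P. Vorobyeva, *Boundaries and deformations of polyhedral Alexandrov spaces*, arXiv:2611.41184.

[MMG] M. Murphy, D. Mount, C. Gable, *A point-placement strategy for conforming Delaunay tetrahedralization*, Internat. J. Comput. Geom. Appl. 11 (2001).

[Mou] G. Moussong, *Hyperbolic Coxeter groups*, Ph.D. thesis, Ohio State University, 1988.

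[Res] Yu. G. Reshetnyak, *Inextensible mappings in a space of curvature no greater than $K$*, Siberian Math. J. 9 (1968).

[RH] I. Rivin, C. Hodgson, *A characterization of compact convex polyhedra in hyperbolic 3-space*, Invent. Math. 111 (1993).

[Stu] K.-T. Sturm, *Probability measures on metric spaces of nonpositive curvature*, Contemp. Math. 338 (2003).
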